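\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\kap}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Sharp and separated thresholds for colouring\\ the random Borsuk graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertices of the random Borsuk graph are $n$ independent uniform points of $S^d$, and two of them are adjacent when their geodesic distance exceeds $\pi-\alpha$. Acitores Montero, Irlbeck, M\"uller and Stehl\'ik proved that, for $3\le k\le d+1$, the threshold for $k$-colourability is sharp along a set of $n$ of density one. We prove that it is sharp along all $n$, and that consecutive thresholds differ by at least a constant factor. Hence each of $1,\dots,d+2$ is the typical chromatic number for a suitable $\alpha$, which answers a question of Kahle and Martinez-Figueroa, and the chromatic number is concentrated on two values. For $k=d+1$ we show that the threshold is $c\cdot(\ln n/n)^{1/d}$, with $c$ given by a variational problem in $\RR^d$. For $d\ge4$ we deduce that $d+2$ colours are needed well before Lov\'asz's topological bound can certify this. These results prove three conjectures of Acitores Montero et al.\ and refute a fourth. For $3\le k\le d$ we do not prove that the threshold is asymptotic to a constant multiple of $n^{-1/d}$.
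\end{abstract}

\section{Introduction and statement of results}

Write $\dist$ for the geodesic distance on the unit sphere $S^d\subseteq\RR^{d+1}$. For $V\subseteq S^d$ and $\alpha>0$, let $G(V,\alpha)$ be the graph on $V$ in which $u$ and $v$ are adjacent if $\dist(u,v)>\pi-\alpha$, or equivalently $\dist(u,-v)<\alpha$. The graph $G(S^d,\alpha)$ is the \emph{Borsuk graph} of Erd\H{o}s and Hajnal~\cite{EH}. Its chromatic number is $d+2$ whenever $\alpha$ is below some $\alpha_0=\alpha_0(d)$. The \emph{random Borsuk graph} is
$$G(n,\alpha):=G(\{X_1,\dots,X_n\},\alpha),$$
where $X_1,X_2,\dots$ are independent and uniform on $S^d$. The dimension is fixed throughout, and \emph{whp} means with probability tending to one as $n\to\infty$. For $n>k$, let $\alpha_k(n)$ be the least $\alpha$ such that
$$\Pro\big(\chi(G(n,\alpha))>k\big)=1/2 .$$
It exists because this probability is continuous in $\alpha$.

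Kahle and Martinez-Figueroa~\cite{KMF} introduced the model and located the switch from $d+1$ to $d+2$ colours at $\alpha=\Theta((\ln n/n)^{1/d})$. Acitores Montero, Irlbeck, M\"uller and Stehl\'ik~\cite[Theorems 1 and 2]{AIMS} proved that for $d\ge2$ there are constants $K_1,K_2>0$ such that whp $\chi(G(n,K_1n^{-1/d}))\le2$ and $\chi(G(n,K_2n^{-1/d}))>d$. In particular, for large $n$,
\begin{equation}\label{eq:order}
K_1n^{-1/d}\le\alpha_k(n)\le K_2n^{-1/d}\qquad(2\le k\le d).
\end{equation}
They also found a sharp threshold $c_2n^{-1/d}$ for $k=2$. For $3\le k\le d+1$ they obtained a sharp threshold provided $n$ is restricted to a certain set of density one~\cite[Theorem 4]{AIMS}. Their paper ends with five conjectures, which we label in the order in which they appear there.
\begin{itemize}
\item[(C1)] For $3\le k\le d+1$ the threshold for $\chi>k$ is sharp, with no restriction on $n$.
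\item[(C2)] For $k=d+1$ there is a sharp threshold of the form $c\cdot(\ln n/n)^{1/d}$.
\item[(C3)] For $3\le k\le d$ there are sharp thresholds $c_kn^{-1/d}$, and $c_2<c_3<\dots<c_d$.
\item[(C4)] Let $3\le k\le d+1$ and increase $\alpha$ while keeping the points fixed. Then whp $\chi$ first exceeds $k$ at the moment when a subgraph appears whose neighbourhood complex is homotopy equivalent to $S^{k-1}$.
\item[(C5)] If $\alpha<\alpha_0$ then $\chi(G(n,\alpha))$ whp takes one of two consecutive values.
\end{itemize}

We prove (C1), (C2) and (C5), and we disprove (C4). Of (C3) we prove the sharpness and the strict separation, but not the convergence of $n^{1/d}\alpha_k(n)$.

Our first theorem removes the exceptional set of $n$ and bounds the width of the transition.

\begin{theorem}\label{thm:sharp}
For $d\ge2$ there are $C,n_0$ such that, for all $2\le k\le d$, all $n\ge n_0$ and all $0<\eps\le1/2$,
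$$\Pro\big(\chi(G(n,(1-\eps)\alpha_k(n)))>k\big)+\Pro\big(\chi(G(n,(1+\eps)\alpha_k(n)))\le k\big)\le\frac{C\ln(1/\eps)}{\eps^d\ln n}.$$
\end{theorem}

The right-hand side tends to zero for every fixed $\eps$, and even for $\eps=(\ln n)^{-1/(d+1)}$. The second theorem says that these thresholds do not merge.

\begin{theorem}\label{thm:sep}
For $d\ge2$ there is an $\eta>0$ such that $\alpha_{k+1}(n)\ge(1+\eta)\alpha_k(n)$ for all $2\le k\le d$ and all large $n$.
\end{theorem}

Kahle and Martinez-Figueroa asked whether every $k\le d+1$ is the typical chromatic number for some choice of $\alpha$. This was known for $k\in\{1,2,d+1\}$ by~\cite{AIMS}. The following corollary settles the question, as well as (C5).

\begin{corollary}\label{cor:values}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] For each $1\le k\le d+2$ there is a sequence $\beta_k(n)$ such that whp $\chi(G(n,\beta_k(n)))=k$.
\item[(ii)] For each sequence $\alpha(n)<\alpha_0$ there is a sequence $k(n)$ such that whp $\chi(G(n,\alpha(n)))\in\{k(n),k(n)+1\}$.
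\end{enumerate}
\end{corollary}

To state the result for $k=d+1$ we need a definition. For a vector $y$, let $\max y$ and $\min y$ be its largest and smallest coordinates. Put
$$Q:=[-1,1]^{d+1},\qquad E:=\{y\in Q:\max y=1,\ \min y=-1\}.$$
The set $E$ is a topological $(d-1)$-sphere. A \emph{vortex} is a map $\Phi:\RR^d\to Q$ with $2$-Lipschitz coordinates such that, for some $r>0$, we have $\Phi(x)\in E$ whenever $\norm x\ge r$, and the restriction $\{\norm x=r\}\to E$ has odd degree. Its two \emph{holes} and its \emph{cost} are
$$H^+:=\{\max\Phi<1\},\qquad H^-:=\{\min\Phi>-1\},\qquad\cost(\Phi):=\vol(H^+)+\vol(H^-).$$
Let $v_d$ be the infimum of the costs of all vortices. Let $\kappa_j$ be the volume of the unit ball of $\RR^j$, with $\kappa_0=1$, and let $\sigma_d$ be the surface area of $S^d$.

\begin{theorem}\label{thm:top}
Let $d\ge2$ and $c(d):=(\sigma_d/v_d)^{1/d}$. For every fixed $\eps>0$,
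$$\lim_{n\to\infty}\Pro\big(\chi(G(n,\alpha))>d+1\big)=\begin{cases}1&\text{if }\alpha\ge(1+\eps)\,c(d)\,(\ln n/n)^{1/d},\\0&\text{if }\alpha\le(1-\eps)\,c(d)\,(\ln n/n)^{1/d}.\end{cases}$$
Moreover
\begin{equation}\label{eq:vd}
2\sqrt{(d+1)/e}\ \le\ v_d\ \le\ \sum_{j=0}^d\binom dj2^{-j}\kappa_j,
\end{equation}
and $c(d)\sim\sqrt{2\pi e/d}$ as $d\to\infty$.
\end{theorem}

This proves (C2) and, together with Theorem~\ref{thm:sharp}, also (C1).

The \emph{neighbourhood complex} of a graph consists of the sets of vertices that have a common neighbour. By Lov\'asz's theorem~\cite{Lov}, a graph with a $(d-1)$-connected neighbourhood complex needs at least $d+2$ colours. Our last result shows that such a certificate can come too late.

\begin{theorem}\label{thm:hit}
Let $d\ge2$ and $c^*(d):=(2^{d/2-1}\sigma_d/\kappa_d)^{1/d}$. If $\eps>0$ is fixed and $\alpha\le(1-\eps)c^*(d)(\ln n/n)^{1/d}$, then whp no subgraph of $G(n,\alpha)$ has a $(d-1)$-connected neighbourhood complex. For $d\ge4$ we have $c^*(d)>c(d)$. Consequently {\rm(C4)} is false for $k=d+1$ in every dimension $d\ge4$.
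\end{theorem}

\vspace{1ex}
\noindent{\bf Related work.}
The closest earlier results are those of~\cite{KMF} and~\cite{AIMS}. For the Erd\H{o}s--R\'enyi graph, Achlioptas and Friedgut~\cite{AF} proved that $k$-colourability has a sharp threshold, and two-point concentration in the sparse range is due to {\L}uczak~\cite{Luc} and to Alon and Krivelevich~\cite{AK}. M\"uller~\cite{Mul} proved two-point concentration for random geometric graphs.

We borrow several techniques. Deducing a sharp threshold from symmetry and an influence inequality goes back to Friedgut and Kalai~\cite{FK} and Talagrand~\cite{Tal}. It has been applied to discretized Poisson processes in, for instance,~\cite{BR,ATT}. The plan of first proving sharpness in the intensity, while allowing a small increase in $\alpha$, is taken from~\cite{AIMS}. The comparison of two partial derivatives in Section~\ref{sec:compare} follows the method of Aizenman and Grimmett~\cite{AG}; see~\cite{FPR} for a continuum version. That one large empty region makes the graph $(d+1)$-colourable was observed in~\cite{KMF}, and Theorem~\ref{thm:top} optimizes over the shape of this region. The word vortex and the merging of balls in Section~\ref{sec:noncol} come from Ginzburg--Landau theory~\cite{Jer,San}.

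\subsection{The structure of the paper}

Section~\ref{sec:informal} outlines the arguments, and Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:sharp}, \ref{thm:sep}, \ref{thm:top} and~\ref{thm:hit} are proved in Sections~\ref{sec:sharp}, \ref{sec:sep}, \ref{sec:top} and~\ref{sec:hit} respectively, with Corollary~\ref{cor:values} at the end of Section~\ref{sec:sep}. Section~\ref{sec:discuss} describes what remains open.

\subsection{Informal description of the proofs}\label{sec:informal}

{\bf Theorem~\ref{thm:sharp}.}
Talagrand's inequality shows that the transition is completed by slightly increasing both the number of points and $\alpha$. The exceptional set in~\cite{AIMS} arises because adding points might be far more effective than increasing $\alpha$. We show that it is not. Suppose that inserting a point $x$ destroys $k$-colourability, and slide $x$ towards the nearest existing vertex. On arrival it is harmless, since it can copy that vertex's colour. So it passes through positions at which a small increase in its range decides colourability.

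\vspace{1ex}
{\bf Theorem~\ref{thm:sep}.}
A small relative increase in $\alpha$ creates so few edges that their endpoints do not percolate. Odd cycles are macroscopic, so these endpoints span a bipartite graph. Giving a new colour to one side of it takes care of all new edges.

\vspace{1ex}
{\bf Theorem~\ref{thm:top}.}
A $(d+1)$-colouring can be encoded as an odd Lipschitz map $S^d\to Q$. Where the sample is dense, this map essentially takes values in $E$. The Borsuk--Ulam theorem forces it to have a vortex somewhere, and the holes of that vortex must avoid the sample. Conversely, one vortex suffices for a colouring. The threshold is therefore the point at which empty regions of measure $v_d\alpha^d/\sigma_d$ disappear.

\vspace{1ex}
{\bf Theorem~\ref{thm:hit}.}
Two antipodal empty caps of radius about $\alpha/\sqrt2$ already rule out the topological certificate. For $d\ge4$ their total volume is too small to hold a vortex.

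\section{Notation and preliminaries}\label{sec:prelim}

From here on $d\ge2$, except in Corollary~\ref{cor:values}. The letter $C$ denotes positive constants that depend only on $d$, unless stated otherwise.

\subsection{Geometric preliminaries}

Let $\nu$ be the uniform probability measure on $S^d$, and let $\kap(x,r):=\{y:\dist(x,y)<r\}$. In polar coordinates,
\begin{equation}\label{eq:cap}
\nu(\kap(x,r))=\frac{d\kappa_d}{\sigma_d}\int_0^r\sin^{d-1}u\,du\le\frac{\kappa_d}{\sigma_d}r^d\qquad(r\le\pi),
\end{equation}
with asymptotic equality as $r\to0$. We write
$$\rho(x,y):=\min\{\dist(x,y),\dist(x,-y)\}$$
for the distance in the projective space $\RR P^d$. A $\rho$-ball of small radius, viewed in $S^d$, is a pair of antipodal caps.

\begin{lemma}[see Leopardi~\cite{Leo}]\label{lem:cells}
There is a $D=D(d)\ge1$ such that, for every $M\ge1$, the sphere $S^d$ can be partitioned into $M$ measurable cells, each of measure $1/M$ and diameter at most $DM^{-1/d}$.
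\end{lemma}

Let $\one=(1,\dots,1)\in\RR^{d+1}$, and let $\Pi$ be the orthogonal projection onto $\one^\perp\cong\RR^d$. The map $y\mapsto\Pi y/\norm{\Pi y}$ is an odd bi-Lipschitz homeomorphism from $E$ onto the unit sphere of $\one^\perp$, with inverse
$$u\mapsto\frac{2u-(\max u+\min u)\one}{\max u-\min u}.$$
We use it to identify $E$ with $S^{d-1}$.

\subsection{Ingredients from probability theory}

Let $\Xcal_\mu$ be a Poisson process on $S^d$ with intensity measure $\mu\nu$, and put $\mu^\pm:=n\pm n^{2/3}$. By Chebyshev's inequality, there is a coupling in which
\begin{equation}\label{eq:depo}
\Pro\big(\Xcal_{\mu^-}\subseteq\{X_1,\dots,X_n\}\subseteq\Xcal_{\mu^+}\big)=1-O(n^{-1/3}).
\end{equation}

We need two standard formulas for Poisson processes with finite intensity measure and bounded measurable functions~\cite[Chapters 4 and 19]{LP}. We write $\omega+x$ for the configuration $\omega$ with the point $x$ added. If $\omega$ has intensity measure $m$, the \emph{Mecke formula} states that
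$$\Ex\sum_{x\in\omega}h(x,\omega)=\int\Ex\, h(x,\omega+x)\,dm(x).$$
If $\omega_t$ has intensity measure $m_0+tm_1$, the \emph{Margulis--Russo formula} states that
$$\frac{d}{dt}\Ex f(\omega_t)=\int\Ex\big[f(\omega_t+x)-f(\omega_t)\big]\,dm_1(x).$$

For $g:\{0,1\}^M\to\RR$, let $D_ig(z)$ be the value of $g$ with $z_i$ set to $1$ minus its value with $z_i$ set to $0$.

\begin{lemma}[Talagrand~{\cite[Theorem 1.5]{Tal}}]\label{lem:tal}
Let $Z_1,\dots,Z_M$ be independent Bernoulli variables with mean $p$, and put $\Delta_i:=(Z_i-p)D_ig(Z)$. Then, for an absolute constant $K_0$,
$$\Var g(Z)\le K_0\ln\Big(\frac2{p(1-p)}\Big)\sum_{i=1}^M\frac{\norm{\Delta_i}_2^2}{\ln(e\norm{\Delta_i}_2/\norm{\Delta_i}_1)},$$
where terms with $\Delta_i=0$ are omitted.
\end{lemma}

\begin{lemma}\label{lem:empty}
Fix $b,L>0$ and $\theta<1$, and let $\alpha=(b\ln n/n)^{1/d}$. Suppose that $H=H_n\subseteq S^d$ is measurable, lies in a $\rho$-ball of radius $L\alpha$, and satisfies $\nu(H)\le(\theta+o(1))\ln n/n$. Then whp some rotated copy of $H$ contains none of $X_1,\dots,X_n$.
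\end{lemma}

\begin{proof}
A maximal family of disjoint $\rho$-balls of radius $L\alpha$ has $m=\Omega(\alpha^{-d})=n^{1-o(1)}$ members. Place a copy of $H$ in each. The process $\Xcal_{\mu^+}$ misses these copies independently, each with probability at least $n^{-\theta-o(1)}$. The probability that it meets all of them is at most $\exp(-n^{1-\theta-o(1)})$. Now use~\eqref{eq:depo}.
\end{proof}

\subsection{Ingredients from topology}

A map $f$ is \emph{odd} if $f(-x)=-f(x)$. We use the following standard local form of the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:BU}
Let $f:S^d\to\RR^d$ be continuous and odd. Suppose that $\pm B_1,\dots,\pm B_m$ are pairwise disjoint closed caps whose interiors contain all zeros of $f$. Then, for some $j$, the map $f/\norm f:\partial B_j\to S^{d-1}$ has odd degree.
\end{lemma}

\begin{proof}
An odd map $S^d\to\RR^d$ is a section of the sum of $d$ copies of the tautological line bundle over $\RR P^d$. The top Stiefel--Whitney class of this bundle is non-zero~\cite{MS}. So a smooth odd approximation of $f$ that has $0$ as a regular value has an odd number of antipodal pairs of zeros. If the approximation is close enough, all its zeros lie inside the caps, and the number in $B_j$ is congruent modulo $2$ to the degree of $f/\norm f$ on $\partial B_j$.
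\end{proof}

For a finite graph $G$, the space $\Hom(K_2,G)$ consists of the pairs $(s,t)$ of probability vectors on the vertex set such that $uv$ is an edge whenever $s_ut_v>0$. It carries the free involution $(s,t)\mapsto(t,s)$, and it is homotopy equivalent to the neighbourhood complex of $G$~\cite[Proposition 4.2]{BK}. If a space with a free involution is $(d-1)$-connected, then it admits an equivariant map from $S^d$~\cite[Section 5.3]{Mat}. With the Borsuk--Ulam theorem this gives the following.

\begin{lemma}\label{lem:hom}
If there is a continuous map $F:\Hom(K_2,G)\to\RR^d\setminus\{0\}$ with $F(t,s)=-F(s,t)$, then no subgraph of $G$ has a $(d-1)$-connected neighbourhood complex.
\end{lemma}

\subsection{Colourings as Lipschitz maps}

The next lemma is a quantitative version of the usual passage between covers of the sphere and odd maps.

\begin{lemma}\label{lem:lip}
Let $V\subseteq S^d$ be finite and $0<\alpha\le\pi$. Then $\chi(G(V,\alpha))\le d+1$ if and only if there is an odd map $\Psi:S^d\to Q$ with $(2/\alpha)$-Lipschitz coordinates such that $\max\Psi(v)=1$ for all $v\in V$.
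\end{lemma}

\begin{proof}
Given $\Psi$, colour $v$ with an index $i$ such that $\Psi_i(v)=1$. If $u$ and $v$ both have colour $i$, then $\Psi_i(u)-\Psi_i(-v)=2$. Hence $\dist(u,-v)\ge\alpha$, and they are not adjacent.

Conversely, given colour classes $V_1,\dots,V_{d+1}$, put $\psi_i(x):=\max\{0,1-\dist(x,V_i)/\alpha\}$, with $\psi_i=0$ if $V_i$ is empty. The function $\Psi_i(x):=\psi_i(x)-\psi_i(-x)$ is odd and $(2/\alpha)$-Lipschitz, with values in $[-1,1]$. For $v\in V_i$ we have $\dist(-v,V_i)\ge\alpha$, so $\Psi_i(v)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Fix $k\ge2$ and put
$$P(\mu,\alpha):=\Pro\big(\chi(G(\Xcal_\mu,\alpha))>k\big).$$
This function is non-decreasing in both arguments.

\subsection{Increasing both parameters}

\begin{proposition}\label{prop:both}
Let $\mu\ge2$, $0<\alpha\le1$, $0<\eps\le1/2$ and $\mu^{-1/2}\le\delta\le1$. With $r:=\eps\mu^{-1/d}$,
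$$P(\mu,\alpha)\cdot\big(1-P((1+\delta)\mu,\alpha+r)\big)\le\frac{C\ln(1/\eps)}{\delta\ln\mu}.$$
\end{proposition}

\begin{proof}
Let $f(V)$ be the indicator that $\chi(G(V,\alpha+r/2))>k$. By the mean value theorem there is a $\lambda\in[\mu,(1+\delta)\mu]$ with
$$q:=\frac{\partial}{\partial\lambda}P(\lambda,\alpha+r/2)\le\frac1{\delta\mu}\le\mu^{-1/2}.$$
Write $\Xcal=\Xcal_\lambda$. By the Margulis--Russo formula and rotation invariance,
\begin{equation}\label{eq:q}
\Ex\big[f(\Xcal+x)-f(\Xcal)\big]=q\qquad\text{for every }x\in S^d.
\end{equation}

Use Lemma~\ref{lem:cells} to partition $S^d$ into $M:=\lceil(4D/r)^d\rceil$ cells $A_1,\dots,A_M$ of equal measure and diameter at most $r/4$. Then $\frac12(\eps/4D)^d\le\lambda/M\le1/2$. Let $Z_i$ indicate that $\Xcal$ meets $A_i$. The $Z_i$ are independent with mean $p=1-e^{-\lambda/M}$, which lies in $[\lambda/(2M),\lambda/M]$. In particular $\ln(2/(p(1-p)))\le C\ln(1/\eps)$. We apply Lemma~\ref{lem:tal} to
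$$g(z):=\Ex[f(\Xcal)\mid Z=z].$$

\emph{The variance.} Suppose that $V$ and $V'$ meet the same cells. Sending each point of $V$ to a point of $V'$ in the same cell gives a homomorphism $G(V,\beta)\to G(V',\beta+r/2)$ for each $\beta\le2$. So $g(Z)=1$ if $\chi(G(\Xcal,\alpha))>k$, and $g(Z)=0$ if $\chi(G(\Xcal,\alpha+r))\le k$. Therefore
\begin{equation}\label{eq:var}
\Var g(Z)\ge\Pro(g(Z)=1)\,\Pro(g(Z)=0)\ge P(\mu,\alpha)\big(1-P((1+\delta)\mu,\alpha+r)\big).
\end{equation}

\emph{The influences.} Given $Z$, the restrictions of $\Xcal$ to the cells are independent. Since $f$ is increasing, it follows that $0\le D_ig\le1$. Put $I_i:=\Ex D_ig(Z)$. Let $\Xcal^t$ be the Poisson process with intensity $t\lambda\nu$ on $A_i$ and $\lambda\nu$ elsewhere. Then
$$pI_i=\Ex f(\Xcal)-\Ex f(\Xcal\setminus A_i)=\int_0^1\lambda\int_{A_i}\Ex\big[f(\Xcal^t+x)-f(\Xcal^t)\big]\,d\nu(x)\,dt.$$
The law of $\Xcal^t$ has density $t^{|\Xcal\cap A_i|}e^{(1-t)\lambda/M}\le2$ with respect to that of $\Xcal$. By~\eqref{eq:q} we get $pI_i\le2\lambda q/M$, and so $I_i\le4q\le4\mu^{-1/2}$.

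We have $\norm{\Delta_i}_1=2p(1-p)I_i$ and $\norm{\Delta_i}_2^2\le p(1-p)I_i$. The function $s\mapsto s^2/\ln(es/t)$ is increasing for $s\ge t$. So the $i$th term of the sum in Lemma~\ref{lem:tal} is at most
$$\frac{pI_i}{\ln(e/\sqrt{I_i})}\le\frac{4pI_i}{\ln\mu}\le\frac{8\lambda q}{M\ln\mu}.$$
As $\lambda q\le2/\delta$, the sum is at most $16/(\delta\ln\mu)$. The proposition follows from~\eqref{eq:var}.
\end{proof}

\subsection{Trading points for angle}\label{sec:compare}

\begin{proposition}\label{prop:trade}
For each $K>0$ there is a $\gamma=\gamma(d,K)\in(0,1)$ such that, whenever $0<\alpha,\eps\le1/2$ and $\mu\alpha^d\le K$,
$$P\big((1+\gamma\eps^d)\mu,\alpha\big)\le P\big(\mu,(1+\eps)\alpha\big).$$
\end{proposition}

\begin{proof}
Put $s:=\eps\alpha/2$. We consider points that carry a mark in $\{0,1\}$, and we join $(x,m)$ to $(y,m')$ if
$$\dist(x,-y)<\alpha+s(m+m').$$
A configuration of marked points is \emph{colourable} if this graph is $k$-colourable. Let $\omega$ be obtained from $\Xcal_\lambda$ by giving each point, independently, the mark $1$ with probability $t$. Let $F(\lambda,t)$ be the probability that $\omega$ is not colourable. Then $F$ is smooth and non-decreasing in $t$, and
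$$F(\lambda,0)=P(\lambda,\alpha),\qquad F(\lambda,1)=P(\lambda,(1+\eps)\alpha).$$

For $m\in\{0,1\}$, let $S_m=S_m(\omega)$ be the set of $x$ such that $\omega$ is colourable and $\omega+(x,m)$ is not. Thus $S_0\subseteq S_1$. Put
$$a:=\Ex\,\nu(S_0),\qquad b:=\Ex\,\nu(S_1\setminus S_0).$$
The points with marks $0$ and $1$ form independent Poisson processes of intensities $(1-t)\lambda$ and $t\lambda$. So the Margulis--Russo formula gives
\begin{equation}\label{eq:derivs}
\partial_\lambda F=a+tb,\qquad\partial_tF=\lambda b.
\end{equation}
We bound $a$ in terms of $b$, starting from three deterministic facts.
\begin{enumerate}
\item[(i)] If $x\in S_0$ and $\dist(x,y)\le s$, then $y\in S_1$. Indeed, every neighbour of $(x,0)$ is a neighbour of $(y,1)$.
\item[(ii)] If $(z,1)\in\omega$ and $\dist(x,z)\le s$, then $x\notin S_0$. Indeed, for the same reason $(x,0)$ can be given the colour of $z$.
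\item[(iii)] Every $x\in S_0$ is at distance less than $3\alpha$ from some point of $\omega$. Indeed, if all neighbours of $(x,0)$ were isolated in $\omega$, we could give them colour $1$ and give $x$ colour $2$. So there is a path $xyz$ with $y,z\in\omega$, and $\dist(x,z)\le\dist(x,-y)+\dist(-y,z)<3\alpha$.
\end{enumerate}

For a point $z$ of $\omega$, let $W_z$ be the set of $x\in\kap(z,3\alpha)$ whose unique nearest point in $\omega$ is $z$. These sets are disjoint and do not depend on the marks. By (iii) they cover $S_0$ up to a null set. By the triangle inequality, if $x\in W_z$ then $W_z$ contains the geodesic from $z$ to $x$.

We claim that if $z$ has mark $1$, then
\begin{equation}\label{eq:ray}
\nu(S_0\cap W_z)\le(6/\eps)^d\,\nu\big((S_1\setminus S_0)\cap W_z\big).
\end{equation}
Consider a geodesic ray from $z$ that meets $S_0\cap W_z$, and let $\ell$ be the infimum of the distances from $z$ at which it does so. By (ii) we have $s\le\ell\le3\alpha$. The points of the ray at distances in $(\ell-s,\ell)$ lie in $W_z\setminus S_0$, and by (i) they lie in $S_1$. Since $\sin$ is increasing and concave on $[0,3\alpha]$,
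$$\int_{\ell-s}^{\ell}\sin^{d-1}u\,du\ge\int_0^s\sin^{d-1}u\,du\ge\Big(\frac s{3\alpha}\Big)^d\int_0^{3\alpha}\sin^{d-1}u\,du.$$
Integrating over the rays in polar coordinates gives~\eqref{eq:ray}.

Write $a=a_0+a_1$, where $a_m$ is the expected sum of $\nu(S_0\cap W_z)$ over the points $z$ with mark $m$. By~\eqref{eq:ray} we have $a_1\le(6/\eps)^db$. With $t_0:=1-t$ and $t_1:=t$, the Mecke formula gives
$$a_m=\lambda t_m\int\Ex\,\nu\big(S_0(\omega+(z,m))\cap W_z\big)\,d\nu(z),$$
where $W_z$ now refers to the configuration with $z$ added.

If $\omega+(z,1)$ is colourable, then $S_0(\omega+(z,0))\subseteq S_0(\omega+(z,1))$. If it is not, then $S_0(\omega+(z,0))$ is empty unless $\omega+(z,0)$ is colourable, and in that case $z\in S_1(\omega)\setminus S_0(\omega)$. For $t\ge1/2$ we conclude, using~\eqref{eq:cap} to bound $\nu(W_z)$, that
$$a_0\le a_1+\lambda\cdot\frac{\kappa_d}{\sigma_d}(3\alpha)^d\cdot b.$$

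Together with~\eqref{eq:derivs}, this shows that for $t\ge1/2$ and $\lambda\le2\mu$,
$$\lambda\,\partial_\lambda F\le L\,\partial_tF,\qquad\text{where }L:=\Big(2\cdot6^d+\frac{2\cdot3^dK\kappa_d}{\sigma_d}+1\Big)\eps^{-d}.$$
Hence $t\mapsto F(\mu e^{(1-t)/L},t)$ is non-decreasing on $[1/2,1]$, and
$$P(\mu e^{1/(2L)},\alpha)\le F(\mu e^{1/(2L)},1/2)\le F(\mu,1)=P(\mu,(1+\eps)\alpha).$$
We may therefore take $\gamma:=1/(2L\eps^d)$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:sharp}}

Let $2\le k\le d$ and let $n$ be large. We may assume that $\eps^d\ge1/\ln n$, since otherwise the bound is trivial. Let $\alpha\in[\alpha_k(n)/2,\alpha_k(n)]$. By~\eqref{eq:order} we have $K_1/2\le\alpha n^{1/d}\le K_2$.

Take $\gamma$ from Proposition~\ref{prop:trade} with $K=(2K_2)^d$, and put $\delta:=\gamma(\eps/3)^d$. Since $\delta=\Omega(1/\ln n)$, we have $(1+\delta/2)\mu^+\le(1+\delta)\mu^-$. Also $(1+\eps/3)^2\le1+\eps$. So
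$$P\big((1+\delta/2)\mu^+,(1+\eps/3)\alpha\big)\le P\big((1+\delta)\mu^-,(1+\eps/3)\alpha\big)\le P\big(\mu^-,(1+\eps)\alpha\big).$$
Apply Proposition~\ref{prop:both} with $\mu^+$, $\delta/2$ and $\min\{1,K_1/6\}\eps$ in the roles of $\mu$, $\delta$ and $\eps$. Then $r\le\eps\alpha/3$, and we obtain
$$P(\mu^+,\alpha)\cdot\big(1-P(\mu^-,(1+\eps)\alpha)\big)\le\frac{C\ln(1/\eps)}{\eps^d\ln n}.$$
By~\eqref{eq:depo}, after increasing $C$,
$$\Pro\big(\chi(G(n,\alpha))>k\big)\cdot\Pro\big(\chi(G(n,(1+\eps)\alpha))\le k\big)\le\frac{C\ln(1/\eps)}{\eps^d\ln n}.$$
For $\alpha=\alpha_k(n)$ the first factor equals $1/2$. For $\alpha=(1-\eps)\alpha_k(n)$ the second factor is at least $1/2$. These two choices bound the two terms in the theorem.\qed

\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}

\begin{proposition}\label{prop:one}
For each $K>0$ there is a $\zeta=\zeta(d,K)\in(0,1)$ such that, if $\alpha\le Kn^{-1/d}$, then whp
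$$\chi\big(G(n,(1+\zeta)\alpha)\big)\le\chi\big(G(n,\alpha)\big)+1.$$
\end{proposition}

\begin{proof}
Put $\beta:=(1+\zeta)\alpha$. Call an edge of $G(n,\beta)$ \emph{new} if it is not an edge of $G(n,\alpha)$, and let $U$ be the set of endpoints of new edges. It suffices to show that whp $G(U,\beta)$ is bipartite. Indeed, one side of a bipartition is then an independent set of $G(n,\beta)$ that meets every new edge. We give this set a new colour and keep an optimal colouring of $G(n,\alpha)$ on the other vertices.

Suppose that $G(U,\beta)$ has an odd cycle $v_0v_1\dots v_m$ with $v_m=v_0$. The points $(-1)^jv_j$ move from $v_0$ to $-v_0$ in steps shorter than $2\alpha$. So for large $n$ there is a $j$ with $\rho(v_0,v_j)\ge1$.

We select vertices along the path $v_0\dots v_j$. Start with $u_0:=v_0$. Given $u_i$, find the last vertex of the path at $\rho$-distance less than $4\alpha$ from $u_i$. Stop if this vertex is $v_j$, and otherwise let $u_{i+1}$ be its successor. Then
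$$\rho(u_i,u_{i+1})<6\alpha,\qquad\rho(u_i,u_{i'})\ge4\alpha\quad(i\ne i').$$
If the procedure stops at $u_i$, then $6\alpha i+4\alpha>1$. So for large $n$ it produces at least the vertices $u_0,\dots,u_\ell$, where $\ell:=\lfloor1/(10\alpha)\rfloor$.

Each $u_i$ lies on a new edge $u_iw_i$, so that $\alpha\le\dist(u_i,-w_i)<\beta$. Since $\rho(u_i,w_i)<2\alpha$, the vertices $u_0,w_0,\dots,u_\ell,w_\ell$ are all distinct. By~\eqref{eq:cap}, the expected number of sequences of distinct vertices with these constraints is at most
$$n\cdot(Cn\alpha^d)^{\ell}\cdot(C\zeta n\alpha^d)^{\ell+1}.$$
If $\zeta$ is small enough in terms of $d$ and $K$, this is at most $n2^{-\ell}$. That tends to zero, because $\ell=\Omega(n^{1/d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $\zeta$ from Proposition~\ref{prop:one} with $K=K_2$. Fix $\eps\in(0,1/2]$ such that $1+\eta:=(1+\zeta)(1-\eps)>1$. By Theorem~\ref{thm:sharp}, whp $\chi(G(n,(1-\eps)\alpha_k(n)))\le k$. By~\eqref{eq:order} and Proposition~\ref{prop:one}, whp $\chi(G(n,(1+\eta)\alpha_k(n)))\le k+1$. Hence $\alpha_{k+1}(n)\ge(1+\eta)\alpha_k(n)$ for large $n$.
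\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
In (i), the cases $k\in\{1,2,d+1,d+2\}$ are covered by~\cite{AIMS,KMF}, and for $d=1$ there are no others. For $3\le k\le d$ take $\beta_k:=\sqrt{\alpha_{k-1}\alpha_k}$ and apply Theorems~\ref{thm:sharp} and~\ref{thm:sep}.

For (ii), note that $\beta_1<\dots<\beta_{d+2}$ for large $n$, by monotonicity. If $\beta_k\le\alpha\le\beta_{k+1}$, then whp $\chi(G(n,\alpha))\in\{k,k+1\}$. If $\alpha<\beta_1$ the chromatic number is whp $1$, and if $\beta_{d+2}<\alpha<\alpha_0$ it is whp $d+2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:top}}\label{sec:top}

We first prove~\eqref{eq:vd}, which in particular shows that $0<v_d<\infty$. By monotonicity, it then remains to treat
$$\alpha=(b\ln n/n)^{1/d}$$
for a constant $b>0$, in the two cases $bv_d<\sigma_d$ and $bv_d>\sigma_d$.

\subsection{The cost of a vortex}\label{sec:cost}

\emph{Lower bound.} The projection of the cube is
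$$Y:=\Pi(Q)=\{u\in\one^\perp:\max u-\min u\le2\},$$
and $\Pi(E)=\partial Y$. On each coordinate hyperplane, $\Pi$ multiplies $d$-dimensional volume by $1/\sqrt{d+1}$. The images of the facets $\{y_i=1\}$ of $Q$ tile $Y$, so $\vol(Y)=2^d\sqrt{d+1}$.

Let $\Phi$ be a vortex. Its degree is non-zero, so $\Pi\Phi$ takes every value in the interior of $Y$. It can do so only on $H^+\cup H^-$. Let $J$ be the absolute value of the Jacobian of $\Pi\Phi$, which exists almost everywhere. The area formula gives
$$2^d\sqrt{d+1}\le\int_{H^+\cup H^-}J.$$

Each of the $d+1$ gradients $\nabla\Phi_i$ has norm at most $2$. So the squared singular values of the derivative of $\Pi\Phi$ sum to at most $4(d+1)$. By the inequality of arithmetic and geometric means,
$$J\le2^d(1+1/d)^{d/2}\le2^d\sqrt e.$$
At a point that lies in exactly one hole, some $\Phi_i$ equals $\pm1$, and hence has zero gradient if it is differentiable there. The derivative of $\Phi$ then maps into a coordinate hyperplane, and Hadamard's inequality gives
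$$J\le2^d/\sqrt{d+1}\le2^{d-1}\sqrt e.$$
Thus $J\le2^{d-1}\sqrt e\,(1_{H^+}+1_{H^-})$ almost everywhere on $H^+\cup H^-$. It follows that $\cost(\Phi)\ge2\sqrt{(d+1)/e}$.

\vspace{1ex}
\emph{Upper bound.} For $x\in\RR^d$ let $x^+$ and $x^-$ be the vectors of positive and negative parts of its coordinates. Define
$$\Phi_i(x):=\min\{1,2x_i^+-1\}\quad(i\le d),\qquad\Phi_{d+1}(x):=\min\{1,2\norm{x^-}-1\}.$$
These functions are $2$-Lipschitz, and $\min\Phi=-1$ everywhere. So $H^-$ is empty, while
$$H^+=\{x:\max x<1,\ \norm{x^-}<1\}.$$
Splitting $H^+$ according to the set of negative coordinates shows that its volume is the sum in~\eqref{eq:vd}.

To find the degree, put $f_i:=\Phi_i-\Phi_{d+1}$ for $i\le d$. The map $f$ is $\Pi\Phi$ followed by a linear isomorphism. For each $x\ne0$ there is an $i$ with $x_if_i(x)>0$: take a negative coordinate if there is one, and a positive coordinate otherwise. So on a sphere about the origin, the linear homotopy from $f$ to the identity avoids $0$. The degree is therefore $\pm1$, and $\Phi$ is a vortex. This proves~\eqref{eq:vd}.

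For every $t>0$ we have $\kappa_j=O(t^j)$ as $j\to\infty$. So the sum in~\eqref{eq:vd} is $O((1+t/2)^d)$ as $d\to\infty$, and $v_d^{1/d}\to1$. By Stirling's formula, $c(d)\sim\sigma_d^{1/d}\sim\sqrt{2\pi e/d}$.

\subsection{Below the threshold}

Suppose that $bv_d<\sigma_d$. Fix a vortex $\Phi$ with $b\cost(\Phi)<\sigma_d$, and let $r$ be as in the definition of a vortex.

We first make $\Phi$ odd far from the origin. Let $m$ be its degree. Since $m$ is odd, the map $(se^{i\varphi},y)\mapsto(se^{im\varphi},y)$ of $S^{d-1}\subseteq\mathbb C\times\RR^{d-2}$ to itself is odd. It is Lipschitz and has degree $m$. By Hopf's theorem, maps between $(d-1)$-spheres of equal degree are homotopic, and by smoothing, a homotopy between Lipschitz maps can be taken Lipschitz. So there is a Lipschitz map $h:S^{d-1}\times[0,1]\to E$ such that $h(u,0)=\Phi(ru)$ and $h(\cdot,1)$ is odd. For $R>r$ define
$$\widetilde\Phi(x):=\begin{cases}\Phi(x)&\text{if }\norm x\le r,\\ \Phi(rx/\norm x)&\text{if }r\le\norm x\le R,\\ h\big(x/\norm x,\min\{1,\norm x/R-1\}\big)&\text{if }\norm x\ge R.\end{cases}$$
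On $\{\norm x\le R\}$ this is $\Phi$ composed with the nearest-point projection onto a ball, so its coordinates are $2$-Lipschitz there. On $\{\norm x\ge R\}$ its Lipschitz constant is $O(1/R)$. Fix $R$ so large that the coordinates are $2$-Lipschitz everywhere. The map $\widetilde\Phi$ has the same holes as $\Phi$, and it is odd on $\{\norm x\ge2R\}$.

Fix $p\in S^d$, identify $p^\perp$ with $\RR^d$, and write $x'$ for the orthogonal projection of $x$ onto $p^\perp$. Define $\Psi:S^d\to Q$ by
$$\Psi(x):=\begin{cases}\widetilde\Phi(x'/\alpha)&\text{if }\langle x,p\rangle\ge0,\\-\widetilde\Phi(-x'/\alpha)&\text{if }\langle x,p\rangle\le0.\end{cases}$$
The two formulas agree on the equator once $1/\alpha\ge2R$. The map $\Psi$ is odd. Its coordinates are $(2/\alpha)$-Lipschitz on each hemisphere, and hence on $S^d$.

The set $H:=\{\max\Psi<1\}$ has a part near $p$ that projects onto $\alpha H^+$ and a part near $-p$ that projects onto $-\alpha H^-$. It lies in a $\rho$-ball of radius $O(\alpha)$, and
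$$\nu(H)=(1+o(1))\frac{\alpha^d\cost(\Phi)}{\sigma_d}=(1+o(1))\frac{b\cost(\Phi)}{\sigma_d}\cdot\frac{\ln n}n.$$
By Lemma~\ref{lem:empty}, whp some rotated copy of $H$ contains no vertex. Rotating $\Psi$ accordingly, we conclude from Lemma~\ref{lem:lip} that $\chi(G(n,\alpha))\le d+1$.

\subsection{Above the threshold}\label{sec:noncol}

Suppose that $bv_d>\sigma_d$. Fix $\gamma\in(0,1/2)$ so small that
\begin{equation}\label{eq:gamma}
\sigma_d<(1-2\gamma)^d\,b\,v_d.
\end{equation}
Partition $S^d$ into $M:=\lceil(D/(\gamma\alpha))^d\rceil$ cells of equal measure and diameter at most $\gamma\alpha$. A cell is \emph{empty} if it contains none of $X_1,\dots,X_n$. We have
$$\frac n{M\ln n}\to\theta:=b(\gamma/D)^d.$$
Put $N:=\lfloor1/\theta\rfloor+1$. Then $N\theta>1$, while
\begin{equation}\label{eq:few}
\frac{N-1}M\le(1+o(1))\frac{\ln n}n=(1+o(1))\frac{\alpha^d}b.
\end{equation}

\begin{lemma}\label{lem:balls}
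Whp there are pairwise disjoint closed caps $\pm B_1,\dots,\pm B_m$ of radius at most $2N\gamma\alpha$ such that every empty cell lies in their interiors, and each $B_j\cup-B_j$ meets at most $N-1$ empty cells.
\end{lemma}

\begin{proof}
Any $N$ given cells are all empty with probability $(1-N/M)^n\le n^{-N\theta+o(1)}$. A $\rho$-ball of radius $8N\gamma\alpha$ contains $O(1)$ cells, by comparing measures. So only $O(M)=O(n)$ sets of $N$ cells fit inside a $\rho$-ball of radius $4N\gamma\alpha$. By the union bound, whp no $\rho$-ball of that radius contains $N$ empty cells. Assume that this holds.

For each empty cell, take a closed $\rho$-ball of radius $2\gamma\alpha$ centred in the cell, and assign the cell to this ball. As long as two of the balls intersect, replace them by one closed ball that contains both and whose radius is the sum of their radii. Such a ball can be centred on the geodesic between the two centres. The new ball inherits the cells of both old ones. At every stage, a ball with $j$ assigned cells has radius $2j\gamma\alpha$ and contains these cells in its interior.

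No ball is ever assigned $N$ or more cells. Indeed, the first such ball would have fewer than $2N$ cells, and so radius less than $4N\gamma\alpha$. When the procedure ends the balls are disjoint, so each meets only the empty cells assigned to it. For large $n$ each ball is a pair of disjoint antipodal caps.
\end{proof}

Assume that the conclusion of Lemma~\ref{lem:balls} holds, and suppose for a contradiction that $\chi(G(n,\alpha))\le d+1$. Take $\Psi$ from Lemma~\ref{lem:lip}. On every non-empty cell we have $\max\Psi\ge1-2\gamma$.

Let $\Psi'$ be obtained from $\Psi/(1-2\gamma)$ by truncating each coordinate to $[-1,1]$. Then $\Psi'$ is odd, and its coordinates are $(2/\beta)$-Lipschitz, where $\beta:=(1-2\gamma)\alpha$. The set $H:=\{\max\Psi'<1\}$ is contained in the union of the empty cells. By oddness, $\{\min\Psi'>-1\}=-H$. So $\Psi'$ takes values in $E$ outside the interiors of the caps $\pm B_j$.

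Lemma~\ref{lem:BU}, applied to $\Pi\Psi'$, gives a cap $B=B_j$ such that $\Psi':\partial B\to E$ has odd degree. Let $p$ be its centre and $r$ its radius, and let $\exp_p:\RR^d\to S^d$ be the exponential map at $p$. Define
$$\Phi(x):=\Psi'(\exp_p(\beta x))\qquad(\norm x\le r/\beta),$$
and extend $\Phi$ to $\RR^d$ by composing with the nearest-point projection onto this ball. Since $\exp_p$ is $1$-Lipschitz, $\Phi$ is a vortex.

The holes of $\Phi$ correspond to $H\cap B$ and $(-H)\cap B$. As $r=O(\alpha)$, the Jacobian of $\exp_p$ is $1-o(1)$ on the ball of radius $r$. By Lemma~\ref{lem:balls} and~\eqref{eq:few},
$$\cost(\Phi)\le(1+o(1))\frac{\sigma_d}{\beta^d}\,\nu\big(H\cap(B\cup-B)\big)\le(1+o(1))\frac{\sigma_d}{\beta^d}\cdot\frac{N-1}M\le\frac{(1+o(1))\,\sigma_d}{(1-2\gamma)^d\,b}.$$
The error terms do not depend on the sample or the colouring. By~\eqref{eq:gamma}, the right-hand side is less than $v_d$ for large $n$, which contradicts the definition of $v_d$. So whp $\chi(G(n,\alpha))>d+1$. This completes the proof of Theorem~\ref{thm:top}.\qed

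\section{Proof of Theorem~\ref{thm:hit}}\label{sec:hit}

\begin{lemma}\label{lem:slab}
Let $V\subseteq S^d$ be finite and $0<\alpha<\pi/2$. Suppose that some $p\in S^d$ satisfies $|\langle v,p\rangle|\le\sqrt{\cos\alpha}$ for all $v\in V$. Then no subgraph of $G(V,\alpha)$ has a $(d-1)$-connected neighbourhood complex.
\end{lemma}

\begin{proof}
For $(s,t)\in\Hom(K_2,G(V,\alpha))$ put $x:=\sum_vs_vv$ and $y:=\sum_vt_vv$. Adjacent vertices $u,v$ satisfy $\langle u,v\rangle<-\cos\alpha$, so $\langle x,y\rangle<-\cos\alpha$. Let $x',y'$ be the projections of $x,y$ onto $p^\perp\cong\RR^d$. If $x'=y'$, then
$$\langle x,y\rangle=\norm{x'}^2+\langle x,p\rangle\langle y,p\rangle\ge-\cos\alpha,$$
a contradiction. So $F(s,t):=x'-y'$ never vanishes, and Lemma~\ref{lem:hom} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Put $w_d:=2^{1-d/2}\kappa_d$, so that $c^*(d)=(\sigma_d/w_d)^{1/d}$. By monotonicity we may assume that $\alpha=(b\ln n/n)^{1/d}$ for a constant $b$ with $bw_d<\sigma_d$. The set $\{x\in S^d:|\langle x,p\rangle|>\sqrt{\cos\alpha}\}$ consists of two antipodal caps of radius $(1+o(1))\alpha/\sqrt2$. By~\eqref{eq:cap} its measure is $(1+o(1))w_d\alpha^d/\sigma_d$. Lemma~\ref{lem:empty} shows that whp this set contains no vertex for some $p$, and Lemma~\ref{lem:slab} gives the first assertion.

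We have $w_4=\pi^2/4<2.5$, $w_5<2$ and $w_{d+2}=\pi w_d/(d+2)$. So for $d\ge4$, by~\eqref{eq:vd},
$$w_d<2.5<2\sqrt{5/e}\le v_d,$$
and hence $c^*(d)>c(d)$.

Finally, take $\alpha=c'(\ln n/n)^{1/d}$ with $c(d)<c'<c^*(d)$. By Theorem~\ref{thm:top}, whp $\chi(G(n,\alpha))>d+1$. Since $S^d$ is $(d-1)$-connected, whp no subgraph has a neighbourhood complex homotopy equivalent to $S^d$. So the two moments in (C4) whp differ.
\end{proof}

\section{Discussion and suggestions for further work}\label{sec:discuss}

By Theorems~\ref{thm:sharp} and~\ref{thm:sep}, conjecture (C3) is now equivalent to a positive answer to the following question.

\begin{problem}
Does $n^{1/d}\alpha_k(n)$ converge for $3\le k\le d$?
\end{problem}

For $d=2$ there is no such $k$, so all thresholds on $S^2$ now have the conjectured form. For $d\ge3$ the problem remains open. Our arguments compare $G(n,\alpha)$ only with graphs of comparable size, and they do not exclude a slow drift of $n^{1/d}\alpha_k(n)$. Heuristically, a $k$-colouring has a defect set of dimension $d-k+1$. For $k=d+1$ the defects are points, which is why a local variational problem decides the threshold. For $3\le k\le d$ one would apparently have to glue extended defects found in different regions. The setting resembles that of homological percolation~\cite{DKS}.

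The constant $v_d$ is also not known explicitly. For $d=2$, keeping the factor $(1+1/d)^{d/2}$ in Section~\ref{sec:cost} gives $v_2\ge4/\sqrt3$. In the other direction, take unit vectors $u_1,u_2,u_3$ at mutual angles $2\pi/3$ and truncate the functions $2\langle x,u_i\rangle$ to $[-1,1]$. This gives a vortex whose holes are two equilateral triangles of inradius $1/2$, so $v_2\le3\sqrt3/2$.

\begin{problem}
Is $v_2=3\sqrt3/2$?
\end{problem}

Finally, Theorems~\ref{thm:top} and~\ref{thm:hit} give $c^*(d)/c(d)\sim\sqrt{d/(\pi e)}$, so in high dimensions (C4) fails by a large factor. They do not decide (C4) for $k\le d$, or for $k=d+1$ with $d\in\{2,3\}$.

\end{document}
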